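# Sum rules for bosonic squark decays as a quantitative test of minimal flavour violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact relations between the widths of squark decays into gauge and Higgs-bosons and the flavour-violating entries of the squark mass matrices in the Minimal Supersymmetric Standard Model. We first show that the known signatures, which count decay channels, also arise at level crossings within minimal flavour violation (MFV). We then replace them by inequalities that turn masses and widths into lower bounds on flavour violation. At tree level these hold for any spectrum, for complex three-generation mixing of any size, and for any subset of observed channels. The sum rule for Z-bosons has the best possible constant. Two Z channels with a common squark fix the smallest compatible flavour violation up to a factor of at most $2\sqrt3$, which tends to one when the other two squarks approach each other in mass. Comparing Higgs and Z rates gives a test that needs only two squarks. An upper bound valid to all orders in the Yukawa couplings completes the comparison with MFV.

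## 1 Introduction

If squarks are discovered, their flavour structure will be one of the few direct sources of information on supersymmetry breaking. The simplest possibility within the Minimal Supersymmetric Standard Model (MSSM) is minimal flavour violation (MFV), where the Yukawa couplings alone break the flavour symmetry [1]. It is therefore important to know which measurements can rule out this hypothesis in favour of non-minimal flavour violation (NMFV).

In ref. [2], Bruhnke, Herrmann and Porod proposed to use decays of a squark into a lighter squark and a boson. Their signatures are two Z or Higgs channels, or three W channels, that share one squark. They established them numerically around two benchmark points, varying one or two real parameters at a time. In ref. [3], large flavour-violating decays into the Higgs-boson were found in further scenarios. The allowed parameter space was explored in ref. [4], and a search for mixed top-charm squarks was developed in ref. [5]. In ref. [6], the flavour content of a squark was inferred from its fermionic decays by likelihood and multivariate methods, which rely on a sample of parameter points. Analytic relations are known in the absence of generation mixing, notably the stop-sbottom sum rule of ref. [7] and the dependence of the Higgs-to-Z ratio on the stop mixing angle [8].

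Counting channels does not tell how much flavour violation is present. Nor is it conclusive, because MFV itself mixes generations, and near a level crossing a small entry produces a large mixing angle. To our knowledge, no bound is available that relates bosonic rates to the size of flavour violation for a general spectrum. We provide such bounds here, without expanding in mass insertions and without a reference scenario. Our tools are commutator identities of the kind used in energy-weighted sum rules and in the Davis–Kahan theory of eigenvector perturbations [9].

In sec. 2 we introduce a measure of flavour violation and bound it in MFV. Sec. 3 shows how MFV can produce the counting signatures. The sum rules and inequalities are derived and applied in sec. 4, and we conclude in sec. 5. The appendices contain the optimality proofs and the derivation of the MFV bound.

## 2 Quark flavour violation in the squark sector

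We write the $6\times6$ squark mass matrices as

$$
M_q=\begin{pmatrix}A_q&X_q\\X_q^\dagger&B_q\end{pmatrix},\qquad q=u,d. \tag{2.1}
$$

All fields are in the super-CKM basis, except that the left-handed down-type squarks are taken to be the $SU(2)$ partners of $\tilde u_L,\tilde c_L,\tilde t_L$. With $V$ the CKM-matrix and $\hat m_{u,d}$ the diagonal quark mass matrices,

$$
\begin{aligned}
A_u&=m_Q^2+\hat m_u^2+D_{u,L},& B_u&=m_U^2+\hat m_u^2+D_{u,R},\\
A_d&=m_Q^2+V\hat m_d^2V^\dagger+D_{d,L},& B_d&=m_D^2+\hat m_d^2+D_{d,R}.
\end{aligned} \tag{2.2}
$$

The blocks $X_q$ contain the trilinear and $\mu$ terms and are arbitrary complex matrices. The D-terms obey $D_{u,L}-D_{d,L}=m_W^2\cos2\beta$, and we define

$$
D=D_{u,L}-D_{u,R}=\left(\tfrac12-\tfrac43\sin^2\theta_W\right)m_Z^2\cos2\beta .
$$

The label $u$ is dropped where no confusion is possible. We denote the eigenvectors of $M$ by $|i\rangle$ and its eigenvalues by $m_i^2$, and write

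$$
O_{ij}=\langle i|O|j\rangle,\qquad \Delta_{ij}=m_i^2-m_j^2,\qquad \Sigma_{ij}=m_i^2+m_j^2 .
$$

Three matrices govern the bosonic decays. The Z-boson couples through $L_{ij}=\langle i|P|j\rangle$, where $P$ projects onto left-handed squarks. The W-boson couples through $K_{ij}=\langle\tilde u_i|K|\tilde d_j\rangle$, where $K$ maps each left-handed down-type squark to its partner and annihilates the right-handed ones. In the decoupling limit, which we assume for Higgs decays, $h^0$ couples through

$$
H=v\frac{\partial M}{\partial v}=\begin{pmatrix}2\hat m_u^2+2D_{u,L}&X\\X^\dagger&2\hat m_u^2+2D_{u,R}\end{pmatrix},\qquad v\simeq246~\text{GeV}. \tag{2.3}
$$

The tree-level widths are (see, e.g., refs. [2, 10] for the couplings)

$$
\Gamma_Z=\frac{|L_{ij}|^2\lambda_Z^{3/2}}{16\pi v^2m^3},\qquad
\Gamma_W=\frac{|K_{ij}|^2\lambda_W^{3/2}}{8\pi v^2m^3},\qquad
\Gamma_h=\frac{|H_{ij}|^2\lambda_h^{1/2}}{16\pi v^2m^3}. \tag{2.4}
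$$

Here $m$ is the mass of the parent and $\lambda$ is the Källén function of the three squared masses. Masses and partial widths thus determine the moduli of the couplings.

To measure flavour violation, we split the six fields into three subspaces,

$$
\mathcal T=\mathrm{span}(\tilde t_L,\tilde t_R),\qquad \mathcal L=\mathrm{span}(\tilde u_L,\tilde c_L),\qquad \mathcal R=\mathrm{span}(\tilde u_R,\tilde c_R),
$$

with projectors $\Pi_{\mathcal T},\Pi_{\mathcal L},\Pi_{\mathcal R}$. We write $M=M_0+E$, where $M_0$ consists of the three diagonal blocks, and define

$$
\varepsilon^2=\tfrac12\|E\|_F^2=\sum_{k=1,2}\left(|A_{k3}|^2+|B_{k3}|^2\right)+\varepsilon_X^2,\qquad
\varepsilon_X^2=\sum_{(k,l)\ne(3,3)}|X_{kl}|^2 . \tag{2.5}
$$

Here $\|\cdot\|_F$ is the Frobenius norm, while $\|\cdot\|$ will be the operator norm. The quantity $\varepsilon$ collects all entries linking the third generation to the others, together with the left-right entries of the first two generations. Up to small CKM and charm-mass terms, it is the quadrature sum of the insertions $\delta^{LL},\delta_u^{RR},\delta_u^{LR},\delta_u^{RL}$ of ref. [2], each multiplied by its normalising squared mass. Mixing inside $\mathcal L$ or $\mathcal R$ belongs to $M_0$ and is unrestricted. We define $\varepsilon_d$ in the same way from $M_d$, and choose the phase of $\tilde t_R$ such that $x=X_{33}\ge0$.

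Let us now determine how large $\varepsilon$ can be in MFV. With $Y_u=\hat y_u$, $Y_d=V\hat y_d$ and $S_q=Y_qY_q^\dagger$, invariance under the flavour group $U(3)^3$ requires [1, 11]

$$
\begin{gathered}
m_Q^2=F_Q,\qquad m_U^2=b_U+Y_u^\dagger F_UY_u,\qquad m_D^2=b_D+Y_d^\dagger F_DY_d,\\
X_u=F_u\hat m_u,\qquad X_d=F_dV\hat m_d .
\end{gathered} \tag{2.6}
$$

Each $F=\sum_wf_ww$ is a series in products $w$ of $S_u$ and $S_d$. If $w$ contains $n_u$ and $n_d$ such factors, we set

$$
|F|_0=\sum_w|f_w|\,y_t^{2n_u}y_b^{2n_d},\qquad |F|_1=\sum_wn_d|f_w|\,y_t^{2n_u}y_b^{2n_d}. \tag{2.7}
$$

A limit on the size of the coefficients is part of the MFV hypothesis, since eq. (2.6) is otherwise only a reparametrisation [11]. With $\eta=(1-|V_{tb}|^2)^{1/2}\simeq0.042$, we show in appendix B that, to all orders,

$$
\begin{aligned}
x&\le m_t|F_u|_0,\\
\varepsilon_X^2&\le\eta^2m_t^2|F_u|_1^2+(m_u^2+m_c^2)|F_u|_0^2,\\
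\varepsilon^2&\le\eta^2|F_Q|_1^2+\eta^2y_c^2y_t^2|F_U|_1^2+\varepsilon_X^2 .
\end{aligned} \tag{2.8}
$$

As an example, take $y_b^2=0.08$ ($\tan\beta\approx20$) and running masses $m_t=150$ GeV and $m_c=0.6$ GeV. For $|F_{Q,U}|_1\le y_b^2(1.5~\text{TeV})^2$, $|F_u|_0\le3$ TeV and $|F_u|_1\le3y_b^2$ TeV, we obtain

$$
x\le0.45~\text{TeV}^2,\qquad \varepsilon_X\le0.0024~\text{TeV}^2,\qquad \varepsilon\le0.008~\text{TeV}^2. \tag{2.9}
$$

## 3 Impact of level crossings on the counting signatures

Avoided crossings are familiar from NMFV spectra [2, 10]. They also occur in MFV, where they can reproduce the signatures of ref. [2] at full strength.

Neglect the Yukawa couplings of the first two generations, and take $m_Q^2=a_0+a_1S_u+a_2S_d$ with $F_U$ and $F_u$ proportional to the unit matrix. The third column of $V$ is $V_{tb}\tilde t_L+\eta\,\xi$, where $\xi$ is a unit vector in $\mathcal L$ and we choose $V_{tb}>0$. The fields $(\tilde t_R,\tilde t_L,\xi)$ decouple from the other three and have the mass matrix

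$$
\begin{pmatrix}B_{33}&x&0\\x&A_{33}&e\\0&e&A_\xi\end{pmatrix},\qquad e=a_2y_b^2\eta V_{tb}. \tag{3.1}
$$

All five entries can be chosen freely within MFV.

Now prescribe any masses $m_1<m_2<m_3$ and any unit vector $r$ with three positive entries, and let $\Lambda=\mathrm{diag}(m_1^2,m_2^2,m_3^2)$. Orthonormalising $r,\Lambda r,\Lambda^2r$ gives a basis in which $\Lambda$ has the form (3.1), with $\tilde t_R=r$. Since $\tilde t_R$ is the only right-handed field involved, $L_{ij}=\delta_{ij}-r_ir_j$. Moreover, $x^2$ is the variance of $\Lambda$ in the state $r$, and $x^2e=|\det(r,\Lambda r,\Lambda^2r)|$. Hence

$$
x^2=\sum_{i>j}r_i^2r_j^2\Delta_{ij}^2,\qquad e=\frac{r_1r_2r_3\,\Delta_{21}\Delta_{31}\Delta_{32}}{x^2}. \tag{3.2}
$$

For $(r_1^2,r_2^2,r_3^2)=(\frac12,\frac14,\frac14)$ we have $x^2\ge\Delta_{21}\Delta_{31}/4$, and therefore

$$
|L_{21}|^2=|L_{31}|^2=\tfrac18,\qquad e\le\Delta_{32}/\sqrt2 . \tag{3.3}
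$$

Two squarks thus decay into the same state and a Z-boson, each with half of the largest possible squared coupling. For masses of 1200, 1490 and 1510 GeV and $y_b^2=\frac12$, this requires $a_2\approx2~\text{TeV}^2$, which is no larger than the squared masses of the decaying squarks. By continuity, the example survives small light-quark Yukawa couplings.

For generic $r$, both Higgs couplings are non-zero as well. In the down sector, the same construction with $a_1$ in the role of $a_2$ gives three squarks with large $\tilde b_L$ admixtures, and hence three W channels into a light stop.

The number of channels alone therefore cannot exclude MFV. Eq. (3.3) suggests that the missing information is the splitting between the states.

## 4 Bounds on quark flavour violation from decays of squarks into bosons

Let $\sigma_{x,y,z}$ be the Pauli matrices on $\mathcal T$, with $\sigma_z\tilde t_L=\tilde t_L$, extended by zero to $\mathcal L$ and $\mathcal R$. The stop block of $M_0$ is $s/2+\omega n$ with $\omega$ real, where

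$$
s=A_{33}+B_{33},\qquad n=\cos2\theta\,\sigma_z+\sin2\theta\,\sigma_x,\qquad n'=-\sin2\theta\,\sigma_z+\cos2\theta\,\sigma_x .
$$

The matrices $n,\Pi_{\mathcal T},\Pi_{\mathcal L},\Pi_{\mathcal R}$ commute with $M_0$, whereas $\{M_0,n'\}=s\,n'$. For any $O$ commuting with $M_0$, matrix elements between eigenstates of the full matrix $M$ therefore satisfy

$$
\Delta_{ij}\,O_{ij}=[E,O]_{ij},\qquad (\Sigma_{ij}-s)\,n'_{ij}=\{E,n'\}_{ij}. \tag{4.1}
$$

These identities are exact, including at level crossings.

### 4.1 Decays into Z-bosons

Our main result is that for every Hermitian mass matrix and every $\kappa>1$,

$$
\boxed{\;\sum_{i>j}\frac{|L_{ij}|^2}{\kappa\,\Delta_{ij}^{-2}+(\Sigma_{ij}-s)^{-2}}\;\le\;\frac{\kappa}{4(\kappa-1)}\,\varepsilon^2\;} \tag{4.2}
$$

Terms with $\Delta_{ij}=0$ or $\Sigma_{ij}=s$ count as zero. For each $\kappa\ge2$, the constant cannot be lowered (appendix A). All terms are non-negative, so closed or unobserved channels may be dropped. Minimising the remaining sum over the single unknown $s$ gives a lower bound on $\varepsilon$ in terms of measured quantities. The same inequality holds for down-type squarks with $\varepsilon_d$.

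To prove eq. (4.2), we decompose

$$
2P-1=\chi_1+\chi_2,\qquad \chi_1=\cos2\theta\,n+\Pi_{\mathcal L}-\Pi_{\mathcal R},\qquad \chi_2=-\sin2\theta\,n' .
$$

With $G=[E,\chi_1]$ and $G'=\{E,\chi_2\}$, eq. (4.1) gives, for $i\neq j$,

$$
2L_{ij}=\frac{G_{ij}}{\Delta_{ij}}+\frac{G'_{ij}}{\Sigma_{ij}-s}. \tag{4.3}
$$

By the Cauchy–Schwarz inequality, each term of eq. (4.2) is at most $\frac14(|G_{ij}|^2/\kappa+|G'_{ij}|^2)$. Since $G$ is anti-Hermitian and $G'$ is Hermitian, the sum is at most $\frac18(\|G\|_F^2/\kappa+\|G'\|_F^2)$.

We evaluate these norms in a basis where $n$ is diagonal. The matrix $\chi_1$ then has the entries $\pm\cos2\theta$ on $\mathcal T$, $+1$ on $\mathcal L$ and $-1$ on $\mathcal R$. The entries of $E$ above the diagonal are of two types.

- An entry linking $\mathcal T$ to $\mathcal L$ or $\mathcal R$ contributes its squared modulus to $\frac12\|G\|_F^2$ with weight $y^2$, where $y=1\pm\cos2\theta$. It contributes to $\frac12\|G'\|_F^2$ with weight $\sin^22\theta=y(2-y)$.
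- An entry linking $\mathcal L$ to $\mathcal R$ contributes with weights $4$ and $0$, respectively.

Because

$$
\frac{y^2}{\kappa}+y(2-y)\le\frac{\kappa}{\kappa-1},\qquad \frac4\kappa\le\frac{\kappa}{\kappa-1}, \tag{4.4}
$$

we find $\frac12(\|G\|_F^2/\kappa+\|G'\|_F^2)\le\kappa\varepsilon^2/(\kappa-1)$. This proves eq. (4.2).

The unknown $s$ can also be eliminated in closed form. For any set of at least two observed channels $c=(i,j)$, define

$$
g=\max_c\Sigma_c-\min_c\Sigma_c,\qquad \rho=\frac{g}{\min_c|\Delta_c|},\qquad
\varepsilon_*^2=4\sum_c|L_c|^2(\Sigma_c-\bar\Sigma)^2, \tag{4.5}
$$

where $\bar\Sigma$ is the mean of the $\Sigma_c$ with weights $|L_c|^2$.

Each term of eq. (4.2) grows with $|\Sigma_c-s|$. For a lower bound we may therefore move $s$ into the interval spanned by the $\Sigma_c$, so that $|\Sigma_c-s|\le g$. Each term is then at least $|L_c|^2(\Sigma_c-s)^2/(1+\kappa\rho^2)$. Minimising over $s$ gives

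$$
\varepsilon^2\ge\frac{\kappa-1}{\kappa(1+\kappa\rho^2)}\,\varepsilon_*^2 .
$$

The choice $\kappa=1+\sqrt{1+\rho^{-2}}$ yields

$$
\varepsilon\ge\left(\sqrt{1+\rho^2}-\rho\right)\varepsilon_* . \tag{4.6}
$$

Let us apply this to the signature of ref. [2], where one squark is connected by Z channels to two others, $a$ and $b$. In this case

$$
g=|m_a^2-m_b^2|,\qquad \varepsilon_*=\frac{2g\,|L_aL_b|}{\sqrt{|L_a|^2+|L_b|^2}} . \tag{4.7}
$$

Let $\varepsilon_{\min}$ be the infimum of $\varepsilon$ over all mass matrices that reproduce the three masses and the two widths, and let

$$
\varepsilon_1=\min_{c=a,b}\Big[\,|L_c|\min(g,|\Delta_c|)\,\Big].
$$

Then

$$
\boxed{\;\max\left\{\left(\sqrt{1+\rho^2}-\rho\right)\varepsilon_*,\ \frac{\varepsilon_1}{\sqrt3}\right\}\le\varepsilon_{\min}\le\min\{\varepsilon_*,\ 2\varepsilon_1\}\;} \tag{4.8}
$$

The first lower bound is eq. (4.6). For the second, note that $|\Sigma_c-s|\ge g/2$ for at least one of the two channels. Keeping only this term of eq. (4.2), with $\kappa=2$, gives

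$$
\varepsilon^2\ge\frac{|L_c|^2}{\Delta_c^{-2}+2g^{-2}}\ge\frac{\varepsilon_1^2}{3}.
$$

The upper bounds follow from explicit mass matrices, which are constructed in appendix A.

No test based on the same data can therefore improve our bound on $\varepsilon$ by more than a factor $2\sqrt3$, and for $\rho\to0$ none can improve it at all. The bound vanishes linearly with $g$, as the example of sec. 3 requires.

If all couplings are known, there are also equalities. For any Hermitian $N$, the commutator $[N,P]$ contains only the left-right block of $N$ and its adjoint. Choosing $N=M$ and $N=M^2-s'M$, with $s'$ real, gives

$$
\sum_{i>j}w_{ij}=\|X\|_F^2,\qquad \sum_{i>j}w_{ij}(\Sigma_{ij}-s')^2=\|AX+XB-s'X\|_F^2, \tag{4.9}
$$

where $w_{ij}=|L_{ij}|^2\Delta_{ij}^2$.

Suppose that $\varepsilon_X=0$ and $x\ne0$. Up to light-quark masses, this is the case for flavour violation in the left-left and right-right blocks alone. The second norm then equals $x^2[(s-s')^2+\varepsilon^2]$, so that

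$$
\varepsilon^2=\mathrm{Var}_w\left(m_i^2+m_j^2\right). \tag{4.10}
$$

The spread of $m_i^2+m_j^2$ over the Z transitions thus equals the size of the flavour-violating entries. Only ratios of couplings enter. Unlike eq. (4.2), however, this relation needs all transitions, including the kinematically closed ones.

### 4.2 Decays into Higgs-bosons

For two stops without generation mixing, the ratio $\Gamma_h/\Gamma_Z$ is given by $\cos^22\theta$, up to phase space and D-terms [8]. We now extend this to an inequality for arbitrary mixing. For any pair with $\Delta_{ij}\ne0$, set $\nu=\varepsilon/|\Delta_{ij}|$ and $(z)_+=\max(z,0)$. Then

$$
\boxed{\;|H_{ij}|\le\left(|\Delta_{ij}|\sqrt{1-4(|L_{ij}|-\nu)_+^2}+2|D|\right)|L_{ij}|+(x+2m_t^2)\,\nu+(2+\sqrt2)\,\varepsilon_X+m_c^2\;} \tag{4.11}
$$

The right-hand side increases with $\varepsilon$, $\varepsilon_X$ and $x$, so the MFV bounds (2.8) can be inserted directly. A Higgs excess in a single transition then excludes the corresponding class of MFV models. Only two squarks have to be observed, whereas every counting signature needs at least three.

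For the proof, regard $X$ as a $6\times6$ matrix and write $X=x|\tilde t_L\rangle\langle\tilde t_R|+X'$. Then $\|X'\pm X'^\dagger\|\le\varepsilon_X$. Up to a multiple of the unit matrix,

$$
H=x\sigma_x+2m_t^2\Pi_{\mathcal T}+2DP+(X'+X'^\dagger)+2Q', \tag{4.12}
$$

where $Q'$ contains the squared up and charm masses. Since $0\le Q'\le m_c^2$, its off-diagonal elements obey $|2Q'_{ij}|\le m_c^2$.

From $[M,P]=-ix\sigma_y+X'^\dagger-X'$ we obtain

$$
x|(\sigma_y)_{ij}|\le|\Delta_{ij}L_{ij}|+\varepsilon_X,\qquad x|(\sigma_y)_{ii}|\le\varepsilon_X . \tag{4.13}
$$

The matrices $[E,n]$, $[E,\Pi_{\mathcal T}]$ and $\{E,n'\}$ all have operator norm $\|\Pi_{\mathcal T}E\|\le\varepsilon$. Eq. (4.1) therefore gives $|n_{ij}|\le\nu$ and $|(\Pi_{\mathcal T})_{ij}|\le\nu$.

The triple $(n',\sigma_y,n)$ is a rotated set of Pauli matrices, and it satisfies

$$
|n'_{ij}|^2+|n_{ij}|^2=|(\sigma_y)_{ij}|^2+|(\Pi_{\mathcal T})_{ij}|^2-2(\sigma_y)_{ii}(\sigma_y)_{jj}. \tag{4.14}
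$$

To check this, write $\Pi_{\mathcal T}|i\rangle\langle i|\Pi_{\mathcal T}=\frac12(u_0+\vec u\cdot\vec\sigma)$, and similarly for $j$ with $(u_0',\vec u')$. Then $|(\sigma_k)_{ij}|^2=\frac12(u_0u_0'+2u_ku_k'-\vec u\cdot\vec u')$ and $|(\Pi_{\mathcal T})_{ij}|^2=\frac12(u_0u_0'+\vec u\cdot\vec u')$, from which eq. (4.14) follows.

Combining these relations gives

$$
x|n'_{ij}|\le x|(\sigma_y)_{ij}|+x\sqrt{\nu^2-|n_{ij}|^2}+\sqrt2\,\varepsilon_X .
$$

We insert this into $\sigma_x=\sin2\theta\,n+\cos2\theta\,n'$ and use the Cauchy–Schwarz inequality together with eq. (4.13). The result is

$$
x|(\sigma_x)_{ij}|\le|\cos2\theta|\,|\Delta_{ij}L_{ij}|+x\nu+(1+\sqrt2)\,\varepsilon_X . \tag{4.15}
$$

It remains to bound $\cos2\theta$. The weights listed before eq. (4.4) imply $|G_{ij}|\le2\varepsilon$, so that $|(\chi_1)_{ij}|\le2\nu$. Together with $|(\chi_2)_{ij}|\le|\sin2\theta|$, this gives $|\sin2\theta|\ge2(|L_{ij}|-\nu)$. Eqs. (4.12) and (4.15) now yield eq. (4.11).

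The signature of two Higgs channels can be quantified as well. The first three terms of eq. (4.12) split, up to a constant, into

$$
\left(x\sin2\theta\,n+2m_t^2\Pi_{\mathcal T}+D\chi_1\right)+\left(x\cos2\theta-D\sin2\theta\right)n' .
$$

Applying eq. (4.1) to the two parts gives

$$
|H_{ij}|\le(x+2m_t^2+2|D|)\,\varepsilon\left(\frac1{|\Delta_{ij}|}+\frac1{|\Sigma_{ij}-s|}\right)+\varepsilon_X+m_c^2 . \tag{4.16}
$$

Of two channels whose values of $\Sigma_{ij}$ differ by $g$, at least one obeys this inequality with $|\Sigma_{ij}-s|$ replaced by $g/2$.

### 4.3 Decays into W-bosons

Consider three W channels involving three different down-type squarks, whose squared masses differ pairwise by at least $g$. With $\hat\Delta_{ij}=m_{\tilde u_i}^2-m_{\tilde d_j}^2-m_W^2\cos2\beta$, we have

$$
\varepsilon_u+\varepsilon_d+m_c^2\ \ge\ \min_{\text{three channels}}\ \frac{|K_{ij}|}{2/g+1/|\hat\Delta_{ij}|}. \tag{4.17}
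$$

The same holds for three different up-type squarks.

To see this, split $K=K_{\mathcal T}+K_{\mathcal L}$ into the parts acting on the third doublet and on the first two. By eq. (2.2), the soft masses cancel in

$$
M_{0,u}K_{\mathcal L}-K_{\mathcal L}M_{0,d}=m_W^2\cos2\beta\,K_{\mathcal L}+N .
$$

Here $N$ is the light-flavour block of $\hat m_u^2-V\hat m_d^2V^\dagger$. It is a difference of non-negative matrices, so $\|N\|\le\max(m_c^2,\,m_s^2+\eta^2m_b^2)=m_c^2$. It follows that

$$
|\hat\Delta_{ij}(K_{\mathcal L})_{ij}|=|(E_uK_{\mathcal L}-K_{\mathcal L}E_d+N)_{ij}|\le\varepsilon_u+\varepsilon_d+m_c^2 . \tag{4.18}
$$

For the other part, we project the eigenvalue equation of $\tilde d_j$ onto $\mathcal T$,

$$
(m_{\tilde d_j}^2-M_{0,d})\,\Pi_{\mathcal T}|\tilde d_j\rangle=\Pi_{\mathcal T}E_d|\tilde d_j\rangle .
$$

The block of $M_{0,d}$ on $\mathcal T$ has only two eigenvalues. At least one of the three squared masses therefore lies at a distance of at least $g/2$ from both. For this state,

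$$
|(K_{\mathcal T})_{ij}|\le\|\Pi_{\mathcal T}|\tilde d_j\rangle\|\le2\varepsilon_d/g .
$$

Adding eq. (4.18) proves eq. (4.17). Exchanging the two sectors proves the second statement.

### 4.4 Application to a reference scenario

The inequalities involve partial widths, whereas experiments usually give branching ratios. Eqs. (4.2), (4.6) and (4.17) remain valid when the couplings are replaced by lower bounds. A lower bound on the total width of the parent is therefore enough, and any calculable fermionic channel provides one.

As an illustration, we treat the published values for scenario A of ref. [3] as data. We use this point only as a test case and do not claim that it satisfies present search limits. Its three lightest up-type squarks have masses of 605, 861 and 1477 GeV. The $\tilde t_L$ fractions of $\tilde u_1$ and $\tilde u_2$ are 0.032 and 0.031, and their $\tilde u_L$ and $\tilde c_L$ fractions are negligible. Almost all of the remaining $\tilde t_L$ lies in $\tilde u_3$. This gives

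$$
|L_{31}|^2\approx0.030,\qquad |L_{32}|^2\approx0.029,\qquad |L_{21}|\approx0.031 .
$$

For the channels $\tilde u_3\to\tilde u_{1,2}Z^0$, we find $g=0.375~\text{TeV}^2$, $\rho=0.26$ and $\varepsilon_*=0.091~\text{TeV}^2$. Eq. (4.8) becomes

$$
0.070~\text{TeV}^2\lesssim\varepsilon_{\min}\lesssim0.091~\text{TeV}^2 . \tag{4.19}
$$

The lower end is about nine times the MFV value in eq. (2.9). To reach it with the leading term $a_2S_d$ at the scenario's $\tan\beta=20$ would require $|a_2|\gtrsim20~\text{TeV}^2$. The bound is consistent with the input of the scenario, whose $\tilde c_R$-$\tilde t_R$ entry is $0.18~\text{TeV}^2$.

Suppose instead that only $\tilde u_1$ and $\tilde u_2$ are observed, so that no counting signature is available. The quoted branching ratios of $\tilde u_2$ into $\tilde u_1h^0$ and $\tilde u_1Z^0$ are 0.47 and 0.01, with $m_{h^0}=124$ GeV. Allowing for rounding, their ratio is at least 31. Eq. (2.4) then gives $|H_{21}/L_{21}|\gtrsim2.0~\text{TeV}^2$, and hence $|H_{21}|\gtrsim0.06~\text{TeV}^2$. With the values (2.9), the right-hand side of eq. (4.11) is only $0.03~\text{TeV}^2$. This transition alone thus excludes that class of MFV models.

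## 5 Conclusion

We have turned the signatures of ref. [2] into quantitative tests that do not depend on a benchmark point. The number of bosonic channels is not sufficient by itself, because level crossings produce the same multiplicities in MFV. Combined with the masses, however, the rates bound the flavour-violating entries from below.

For Z decays, the sum rule (4.2) has the optimal constant, and eq. (4.8) determines up to a universal factor how much flavour violation two channels with a common squark imply. The Higgs inequality (4.11) reduces the number of squarks needed from three to two. Eqs. (4.16) and (4.17) cover the counting signatures with $h^0$ and W-bosons. Comparison with the bounds of eq. (2.8) and appendix B then excludes, at once, all MFV models with coefficients below a given size.

These results use tree-level couplings and narrow widths. The derivation of the Z sum rule needs only a Hermitian mass matrix, so it also applies to a loop-corrected matrix at fixed momentum, but vertex corrections to eq. (2.4) are not included. Optimality has been shown for the Z bounds only, and refers to tests that use the stated masses and widths without low-energy input. Mixing between the first two generations in the left-left and right-right blocks is not probed. Whether the masses and rates can be measured precisely enough is a question for a dedicated collider study.

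## A Mass matrices attaining the bounds

For $0\le p\le1$, define

$$
t'=\sqrt p\,\tilde t_L+\sqrt{1-p}\,\tilde t_R,\qquad t''=-\sqrt{1-p}\,\tilde t_L+\sqrt p\,\tilde t_R .
$$

Let $\mathcal L$ decouple, and let $t''$ be an exact eigenvector of $M$, labelled $0$. On the span of $t'$ and $\mathcal R$, we may prescribe arbitrary positive eigenvalues $m_k^2$ and real overlaps $z_k=\langle k|t'\rangle$ with $\sum_kz_k^2=1$. With $\bar m^2=\sum_kz_k^2m_k^2$, we then have

$$
\begin{gathered}
|L_{k0}|^2=p(1-p)z_k^2,\qquad |L_{kl}|=p\,|z_kz_l|,\\
s=m_0^2+\bar m^2,\qquad \varepsilon^2=\sum_kz_k^2(m_k^2-\bar m^2)^2 .
\end{gathered} \tag{A.1}
$$

**The constant in eq. (4.2).** Take two non-zero overlaps $z_1,z_2$, so that $\varepsilon=|z_1z_2\Delta_{12}|$, and let $m_0\to\infty$. The term for the pair $(1,2)$ tends to $p^2\varepsilon^2/\kappa$. The terms for $(1,0)$ and $(2,0)$ add up to $p(1-p)\varepsilon^2$ in this limit. For $\kappa\ge2$ we can choose $p=\kappa/[2(\kappa-1)]\le1$. The sum then tends to $\kappa\varepsilon^2/[4(\kappa-1)]$, which is the right-hand side of eq. (4.2).

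**The bound $\varepsilon_{\min}\le\varepsilon_*$.** Let $j$ be the common squark. Since $P$ is a projector, any admissible data satisfy

$$
|L_a|^2+|L_b|^2\le L_{jj}(1-L_{jj})\le\tfrac14 .
$$

Take $p=\frac12$, identify $j$ with $t''$, and set $z_a^2=4|L_a|^2$ and $z_b^2=4|L_b|^2$. Assign the remaining weight to a third state, whose squared mass is the mean of $m_a^2$ and $m_b^2$ with these two weights. Eq. (A.1) reproduces the data and gives $\varepsilon=\varepsilon_*$.

**The bound $\varepsilon_{\min}\le2\varepsilon_1$.** Let $q\ge\frac12$ solve $q(1-q)=|L_a|^2+|L_b|^2$, and set $p=q+|L_a|^2/q$. Then $q\le p\le1$. Identify $b$ with $t''$, and take $z_j^2=q/p$ and $z_a^2=1-q/p$. Eq. (A.1) gives the squared couplings

$$
q(p-q)=|L_a|^2,\qquad q(1-p)=|L_b|^2,
$$

as required, and

$$
\varepsilon=|\Delta_aL_a|/p\le2|\Delta_aL_a| .
$$

The same construction applies with $a$ and $b$ exchanged. Together with $\varepsilon_*\le2g\min(|L_a|,|L_b|)$, this proves $\varepsilon_{\min}\le2\varepsilon_1$.

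## B Bounds in minimal flavour violation

Let $\pi$ project onto $\tilde t_L$ in the three-dimensional space of doublet flavours. It commutes with $S_u$. For $S_d$ we have

$$
\|[S_d,\pi]\|=\|(1-\pi)S_d\tilde t_L\|\le\|(S_d-y_b^2)\tilde t_L\|\le\eta\,y_b^2 ,
$$

because $S_d-y_b^2$ annihilates the bottom component of $\tilde t_L$, and the other components have total weight $\eta^2$. Applying the Leibniz rule to each product $w$ gives

$$
\|F\|\le|F|_0,\qquad \|(1-\pi)F\tilde t_L\|\le\|[F,\pi]\|\le\eta|F|_1 . \tag{B.1}
$$

We now insert eq. (2.6). The vectors $(A_{13},A_{23})$, $(B_{13},B_{23})$ and $(X_{13},X_{23})$ have lengths of at most $\eta|F_Q|_1$, $\eta y_cy_t|F_U|_1$ and $\eta m_t|F_u|_1$, respectively. The first two columns of $X$ have lengths of at most $m_u|F_u|_0$ and $m_c|F_u|_0$, and $x\le m_t|F_u|_0$. This proves eq. (2.8).

In the down sector, the term $V\hat m_d^2V^\dagger$ adds at most $\eta m_b^2$ to the left-left vector. The right-right vector has length at most $y_sy_b|F_D|_0$. The third column of $V$ has light-flavour components of total length $\eta$. By eq. (B.1), the light-flavour part of the third column of $X_d$ therefore has length at most $\eta m_b(|F_d|_0+|F_d|_1)$. Bounding the first two columns as before, we obtain

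$$
\varepsilon_d^2\le\eta^2\left(|F_Q|_1+m_b^2\right)^2+y_s^2y_b^2|F_D|_0^2+\eta^2m_b^2\left(|F_d|_0+|F_d|_1\right)^2+(m_d^2+m_s^2)|F_d|_0^2 . \tag{B.2}
$$

## References

[1] G. D'Ambrosio, G. F. Giudice, G. Isidori and A. Strumia, *Minimal flavour violation: an effective field theory approach*, Nucl. Phys. B 645 (2002) 155 [hep-ph/0207036].

[2] M. Bruhnke, B. Herrmann and W. Porod, *Signatures of bosonic squark decays in non-minimally flavour-violating supersymmetry*, arXiv:1007.2100.

[3] A. Bartl, H. Eberl, E. Ginina, B. Herrmann, K. Hidaka, W. Majerotto and W. Porod, *Flavour violating bosonic squark decays at LHC*, arXiv:1212.4688.

[4] K. De Causmaecker et al., *General squark flavour mixing: constraints, phenomenology and benchmarks*, arXiv:1509.05414.

[5] A. Chakraborty et al., *Flavour-violating decays of mixed top-charm squarks at the LHC*, arXiv:1808.07488.

[6] J. Bernigaud and B. Herrmann, *First steps towards the reconstruction of the squark flavour structure*, arXiv:1809.04370.

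[7] M. Blanke, D. Curtin and M. Perelstein, *SUSY-Yukawa sum rule at the LHC*, arXiv:1004.5350.

[8] A. Pierce and B. Shakya, *Implications of a stop sector signal at the LHC*, arXiv:1611.00771.

[9] C. Davis and W. M. Kahan, *The rotation of eigenvectors by a perturbation. III*, SIAM J. Numer. Anal. 7 (1970) 1.

[10] G. Bozzi, B. Fuks, B. Herrmann and M. Klasen, *Squark and gaugino hadroproduction and decays in non-minimal flavour violating supersymmetry*, arXiv:0704.1826.

[11] G. Colangelo, E. Nikolidakis and C. Smith, *Supersymmetric models with minimal flavour violation and their running*, arXiv:0807.0801.
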